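# The Harnack and Petrovskii inequalities are sufficient up to a bounded shift of the degree

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

### 1.1. The subject of the paper

The real part of a non-singular real plane curve of degree $2k$ is a union of disjoint circles in $\mathbb{RP}^2$, called *ovals*. An oval is *even* or *odd* according to the parity of the number of ovals enclosing it. The numbers of even and odd ovals are denoted by $p$ and $n$. The question of which pairs $(p,n)$ occur in a given degree is a part of Hilbert's 16th problem, and goes back to Ragsdale [Ra].

The degree of a curve can be raised by $2$ without changing the topology of its real part. So the question amounts to finding the least degree, $2k(p,n)$, of a curve with exactly $p$ even and $n$ odd ovals. In this paper we find that function up to an additive constant, uniformly in $p$ and $n$.

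### 1.2. The Harnack and Petrovskii inequalities

The two classical restrictions, due to Harnack [Ha] and Petrovskii [Pe], are
$$p+n\le (2k-1)(k-1)+1, \tag{1-1}$$
$$-\tfrac32k(k-1)\le p-n\le \tfrac32k(k-1)+1. \tag{1-2}$$
Introduce in $\mathbb R^2$ the norm
$$\|(p,n)\|=\max\bigl(\tfrac12|p+n|,\ \tfrac23|p-n|\bigr).$$
Then (1-1) and (1-2) imply $\|(p,n)\|\le k^2$. They also imply that neither $p$ nor $n$ exceeds $\frac74k^2-\frac94k+\frac32$.

Ragsdale conjectured much stronger bounds, with leading term $\frac32k^2$. Itenberg [I1] constructed curves with $\frac{13}{8}k^2+O(k)$ even ovals, and the coefficient was raised by Haas [H] and Itenberg [I2]. Brugallé [Br] then proved that $\frac74$ is the correct coefficient, by constructing curves with $\frac74k^2-O(k^{3/2})$ even ovals, and likewise for odd ovals. Another construction of his building blocks was given by Renaudineau [Re].

In terms of the degree, the error in Brugallé's theorem is of order $\sqrt k$. The theorem also concerns only the largest values of $p$ and $n$, and does not prescribe the pair.

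### 1.3. The results

A curve with $p=0$ has no real points, so we assume $p\ge1$.

**1.3.1. Theorem.** *There is an absolute constant $C$ such that, for all integers $p\ge1$ and $n\ge0$,*
$$\|(p,n)\|^{1/2}\le k(p,n)\le \|(p,n)\|^{1/2}+C.$$

Taking $C$ to be an integer, we obtain the following converse to the inequalities of 1.2.

**1.3.2. Corollary.** *If $p\ge1$, $n\ge0$ and $k\ge1$ satisfy (1-1) and (1-2), then some non-singular real plane curve of degree $2(k+C)$ has exactly $p$ even and $n$ odd ovals.*

For the largest values of $p$ and $n$ the constant is explicit. It reduces the error term of [Br] to the optimal order $k$.

**1.3.3. Theorem.** *For every $k\ge8$ there is a non-singular real plane curve of degree $2k$ with $p\ge\frac74(k-6)^2$, and one with $n\ge\frac74(k-6)^2$.*

We do not determine $k(p,n)$ exactly, and we do not try to optimize $C$. One cannot take $C=0$. For instance, the pair $(9,2)$ satisfies (1-1) and (1-2) for $k=3$, but is excluded by the Gudkov–Rokhlin congruence.

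Brugallé fills the Newton triangle with many congruent blocks of length about $\sqrt k$. We use a single chain of $O(k)$ blocks, each stretching across the whole triangle. The blocks then have different lengths and have to be sheared, and their boundary polynomials still have to match. Blocks of Brugallé's type with the required freedom are given by explicit formulas in §2. In §3 they are glued into curves which realize, within $O(k)$, every point of the positive quadrant having norm $k^2$. The remaining error is removed in §4.

### 1.4. Conventions

By a *curve* we mean a non-singular real plane projective curve of even degree. It suffices to check non-singularity at the real points, because imaginary singularities disappear under a small perturbation. In particular, multiplying by $x_0^2+x_1^2+x_2^2$ and perturbing raises the degree by $2$ and preserves $(p,n)$.

A curve $F=0$ splits $\mathbb{RP}^2$ into the *halves* $\{F\ge0\}$ and $\{F\le0\}$. One of them is orientable and has $p$ components. The other is non-orientable and has $n+1$ components.

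We put $\mathbb T=(\mathbb R\setminus0)^2$ and $P_k=\frac32k(k-1)+1$. All constants implied by $O(\cdot)$ are absolute.

We use the following theorem of Petrovskii [Pe]: *for every $k\ge1$ there is a curve of degree $2k$ consisting of $P_k$ ovals lying outside each other.* Such curves will be called *Petrovskii curves*. Their equations are taken to be negative inside the ovals.

## §2. The building block

### 2.1. Pits

A *pit* of a continuous function $f\colon\mathbb T\to\mathbb R$ is a compact set $K\subset\mathbb T$ such that $f>0$ on the frontier of $K$ and $f<0$ at some point of $K$. The interior of a pit contains an entire connected component of $\{f\le0\}$. We denote by $\pi(f)$ the largest number of pits of $f$ with pairwise disjoint interiors.

The number $\pi(f)$ is unchanged if $f$ is multiplied by a positive function or composed with a homeomorphism of $\mathbb T$. A pit of $f$ is also a pit of every function sufficiently close to $f$ on that pit.

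For an integer $N\ge1$, let $\Pi_N$ be the trapezoid with vertices
$$(1,-2),\quad(2N+1,0),\quad(2N+1,2),\quad(1,4).$$
Its area is $8N$ and its lattice perimeter is $12$. Each of its two non-vertical sides, which we call *slanted*, contains three lattice points.

**2.1.1. Proposition.** *For every $N\ge1$ and every sufficiently small $\beta>0$ there is a real Laurent polynomial $g$ with Newton polygon $\Pi_N$ such that*

1. *$\pi(g)\ge7N-5$ and $\pi(-g)\ge N-1$;*
2. *the consecutive coefficients $c_0,c_1,c_2$ of $g$ along each slanted side satisfy*
$$(1+\beta)\,c_1^2=4c_0c_2\ne0. \tag{2-1}$$

*Remark.* The polynomial $g$ corresponds to one half of the hexagon of [Br]. As there, we start from a perturbation of the reducible trigonal curve $u(u-b(x))^2=0$. The explicit perturbation below replaces the real rational graphs used in [Br], and it allows the same $\beta$ to serve for different $N$.

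### 2.2. An auxiliary function

Put
$$b(x)=\prod_{i=1}^N(i-x),\qquad a(x)=\alpha\prod_{i=1}^N(i+x).$$
Here $0<\alpha\le\frac1{25}$ is fixed so small that $4a<b^2$ at $x=\frac32,\frac52,\dots,N-\frac12$. Note that
$$b(x)\ge(1+|x|)^N\quad\text{and}\quad|a(x)|\le\alpha\, b(x)\qquad\text{for }x\le0. \tag{2-2}$$

Define $M>0$ by $\beta=M^{1/2-2N}$, and put
$$e(x)=\beta\,(x+N+1)\prod_{j=1}^{2N-1}(x+jM).$$
This polynomial has degree $2N$ and leading coefficient $\beta$. Consider also the points $x_j=-(j-\frac12)M$, $j=1,\dots,2N$.

If $\beta\to0$, then $\beta M^{2N-1}\to0$ and $\beta M^{2N}\to\infty$. Hence all the coefficients of $e$ tend to $0$, whereas $(-1)^je(x_j)\to+\infty$. So, for small $\beta$, we have $x_1<-N$ and
$$\begin{gathered}
|e|\le\tfrac18b^2\ \text{ on }(-\infty,0],\qquad e>0\ \text{ on }[-N,0],\\
e(x_j)<0\ \text{ for odd }j,\qquad e(x_j)>\alpha^2\ \text{ for even }j.
\end{gathered} \tag{2-3}$$

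For $(x,u)\in\mathbb T$ let
$$Q(x,u)=(u-b)^2+e+\frac{a\,(u-b)}{u},\qquad \Psi(x,u)=-x\,Q(x,u).$$
In the following three lemmas, $\beta$ is assumed to be sufficiently small.

**2.2.1. Lemma.** *The function $\Psi$ has $N-1$ disjoint pits in the half-plane $x>0$.*

*Proof.* Since $e\to0$ uniformly on compact sets, it suffices to find the pits for $e=0$. In that case $Q=\eta(\eta+a)/u^2$, where $\eta=u(u-b)$. For $i=1,\dots,N-1$ consider
$$K_i=\{\,i\le x\le i+1,\ \eta\le-a/2\,\}.$$
As $a>0$ here, the set $K_i$ is compact and does not meet the line $u=0$. It does not meet the lines $x=i$ and $x=i+1$ either, since $\eta=u^2$ on them. Hence $\eta=-a/2$ on its frontier, and $\Psi>0$ there. At the point $x=i+\frac12$, $u=b/2$ we have $\eta=-b^2/4<-a$, so $\Psi<0$. ∎

**2.2.2. Lemma.** *The function $\Psi$ has $2N-1$ pits with disjoint interiors in the band $\{x<0,\ b/2\le u\le3b/2\}$.*

*Proof.* For $x<0$ the functions $\Psi$ and $Q$ have the same sign. By (2-2) and (2-3),
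$$Q\ge\tfrac14b^2-\tfrac18b^2-3\alpha b>0\qquad\text{if }x<0\text{ and }u\in\{-\tfrac12b,\ \tfrac12b,\ \tfrac32b\}. \tag{2-4}$$
In particular, $Q>0$ on both edges of the band.

Cut the band along the $2N$ vertical segments
$$x=-1,\ -2,\ \dots,\ -N,\ x_2,\ x_4,\ \dots,\ x_{2N}.$$
On the first $N$ segments $a=0$, so $Q\ge e>0$. Throughout the band we have
$$Q\ge(u-b)^2-2\alpha|u-b|+e\ge e-\alpha^2,$$
so $Q>0$ on the other $N$ segments too.

It remains to find a negative value of $Q$ in each of the $2N-1$ pieces between consecutive segments. Each piece to the left of $x=-N$ contains a point $(x_j,b(x_j))$ with odd $j$, at which $Q=e(x_j)<0$. Each of the other pieces contains a vertical segment on which $a\ne0$. For $e=0$, the restriction of $Q$ to this segment has a simple zero at $u=b$, so it takes a negative value. This persists for small $\beta$. ∎

Suppose now that $I$ is one of the intervals $[-i-1,-i]$ or $[i,i+1]$, where $1\le i\le N-1$. Let $\sigma$ be the sign of $ab$ inside $I$, and let $U$ be a large constant. Put
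$$L_I=\begin{cases}\{x\in I,\ 0<\sigma u\le b/2\},& I=[-i-1,-i],\\[2pt] \{x\in I,\ 0<\sigma u\le U\},& I=[i,i+1].\end{cases}$$
These sets are closed in $\mathbb T$, but not compact.

**2.2.3. Lemma.** *The function $Q$ is positive on the frontier of $L_I$ in $\mathbb T$, and negative at some point of $L_I$.*

*Proof.* If $I=[-i-1,-i]$, then $Q\ge e>0$ on the two vertical sides, and (2-4) applies to the third side. If $I=[i,i+1]$, then $Q=u^2+e+a>0$ on the vertical sides, and $Q>0$ on the side $|u|=U$ because $U$ is large. Finally, for $x$ inside $I$, the term $-ab/u$ makes $Q$ tend to $-\infty$ as $\sigma u\to+0$. ∎

### 2.3. Proof of Proposition 2.1.1

Having fixed $\beta$, choose a small $\epsilon>0$ and put
$$\varphi(x,y)=\Bigl(x,\ y+\frac\epsilon y\Bigr),\qquad g=(y^2+\epsilon)\cdot(\Psi\circ\varphi).$$
Thus, with $u=y+\epsilon/y$,
$$g=-xy\,\bigl(u^3-2b\,u^2+(b^2+a+e)\,u-ab\bigr).$$
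This is a Laurent polynomial with Newton polygon $\Pi_N$. The coefficients of $-g$ along the slanted sides are
$$\bigl(1,\ -2(-1)^N,\ 1+\beta\bigr)\quad\text{and}\quad\bigl(\epsilon^3,\ -2(-1)^N\epsilon^2,\ (1+\beta)\epsilon\bigr).$$
This gives (2-1).

The map $\varphi\colon\mathbb T\to\mathbb T$ takes each of the sets $\{|y|>\sqrt\epsilon\}$ and $\{|y|<\sqrt\epsilon\}$ homeomorphically onto $\{|u|>2\sqrt\epsilon\}$. So, for small $\epsilon$, each of the $3N-2$ pits of Lemmas 2.2.1 and 2.2.2 gives two pits of $g$.

Each set $\varphi^{-1}(L_I)$ is compact, and its frontier is mapped into the frontier of $L_I$. For small $\epsilon$ it contains a point where $Q\circ\varphi<0$. By Lemma 2.2.3, it is a pit of $g$ if $I$ lies in $x<0$, and a pit of $-g$ if $I$ lies in $x>0$.

The pits of $g$ so obtained have disjoint interiors. Therefore
$$\pi(g)\ge2(3N-2)+(N-1)=7N-5,\qquad \pi(-g)\ge N-1. \qquad ∎$$

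## §3. Gluing the blocks

### 3.1. The results

In this section we prove Theorem 1.3.3 and the following approximate version of Theorem 1.3.1.

**3.1.1. Proposition.** *There is a constant $c$ with the following property. Let $k\ge1$, and let $v\in\mathbb R^2$ have non-negative coordinates and norm $k^2$. Then there is a curve of degree $2k$ whose pair $(p,n)$ differs from $v$ by at most $ck$ in each coordinate.*

By enlarging $c$, we may assume that $k\ge8$. Put $\mu=\lfloor k/2\rfloor-3$. Denote by $\Delta$ the triangle with vertices $(0,0)$, $(2k,0)$, $(0,2k)$ in the plane of exponents $(i,j)$.

### 3.2. A chain of trapezoids

Define lattice points $A_r$, $B_r$ and integers $s_r$, $N_r$ by the table

| $r$ | $A_r$ | $B_r$ | $s_r$ | $N_r$ |
|---|---|---|---|---|
| $0$ | $(1,0)$ | $(2k-9,\,2)$ | $1$ | $k-6$ |
| $1$ | $(7,6)$ | $(2k-7,\,4)$ | $-1$ | $k-8$ |
| $2$ | $(5,8)$ | $(2k-13,\,10)$ | $0$ | $k-9$ |
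| $3$ | $(5,14)$ | $(2k-13,\,12)$ | $-2$ | $k-11$ |

and by the rules
$$A_{r+4}=A_r+(0,16),\quad B_{r+4}=B_r+(-16,16),\quad s_{r+4}=s_r,\quad N_{r+4}=N_r-8.$$
For $0\le r<\mu$, let $\Delta_r$ be the convex hull of $A_r,B_r,A_{r+1},B_{r+1}$. The following facts are read off from the table.

**(a)** We have $2\le k-6-2r\le N_r\le k-5-2r$.

**(b)** The polygon $\Delta_r$ is the image of $\Pi_{N_r}$ under a map
$$(i,j)\mapsto\bigl((-1)^r i+s_rj+i_r,\ j+4r+2\bigr)$$
with even $i_r$. The slanted sides are mapped to $[A_r,B_r]$ and $[A_{r+1},B_{r+1}]$.

**(c)** On $\Delta_r$ we have $i\ge1$, $\ i+j\le2k-1$ and $4r\le j\le4r+6$.

**(d)** The points $A_r$ and $B_r$ are congruent to $(1,0)$ modulo $2$, and the second coordinate of their midpoint is odd. The vector $B_r-A_r$ equals $(w_r,\pm2)$, where $w_r\ge2k-10-4r\ge6$.

Let $\ell_r$ be the affine function vanishing on $[A_r,B_r]$ in which $j$ has coefficient $1$. By (d), the coefficient of $i$ in $\ell_r$ is at most $\frac13$ in absolute value. Every step of the broken lines $A_0A_1A_2\dots$ and $B_0B_1B_2\dots$ is a positive multiple of a vector $(s,1)$ with $|s|\le2$. So $\ell_r$ increases strictly along both lines. Consequently,
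$$\ell_r<0\ \text{ on }\bigcup_{q<r}\Delta_q\setminus[A_r,B_r],\qquad \ell_r>0\ \text{ on }\bigcup_{q\ge r}\Delta_q\setminus[A_r,B_r]. \tag{3-1}$$
In particular, consecutive trapezoids meet along their common side, and other pairs are disjoint.

**3.2.1. Lemma.** *Given signs $\delta_r=\pm1$, $0\le r<\mu$, there are real polynomials $f_r$ with Newton polygons $\Delta_r$, whose coefficients agree on the common sides, such that*
$$\pi(\delta_rf_r)\ge7N_r-5,\qquad\pi(-\delta_rf_r)\ge N_r-1.$$

*Proof.* Choose one $\beta$ that is small enough for all the $N_r$, and let $g_r$ be the corresponding polynomials from Proposition 2.1.1. Put
$$f_r=\delta_r\,x^{i_r}y^{4r+2}\,g_r\bigl(x^{(-1)^r},\,x^{s_r}y\bigr).$$
By (b), the Newton polygon of $f_r$ is $\Delta_r$. The substitution is a homeomorphism of $\mathbb T$, and the monomial factor is positive, so the estimates for the numbers of pits hold.

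These estimates and the relations (2-1) are preserved if $f_r(x,y)$ is replaced by $\gamma f_r(\xi x,\zeta y)$, with real $\gamma>0$ and $\xi,\zeta\ne0$. By (d), such a replacement can multiply the coefficients at $A_r$ and at the midpoint of $[A_r,B_r]$ by any two non-zero real numbers. For $r=1,2,\dots$ in turn, make these two coefficients equal to those of $f_{r-1}$. The coefficients at $B_r$ then agree by (2-1). ∎

### 3.3. The patchworking theorem

We use Viro's theorem [Vi] in the following form. Let a set $V\subset\Delta\cap\mathbb Z^2$ contain the vertices of $\Delta$. Given non-zero real numbers $c_v$, $v\in V$, and a function $\nu\colon V\to\mathbb Q$, put
$$F_t=\sum_{v=(i,j)\in V}c_v\,t^{\nu(v)}x^iy^j.$$
The lower faces of the convex hull of the points $(v,\nu(v))$ project onto polygons subdividing $\Delta$, which we call *cells*. For a cell $\Gamma$, let $F^\Gamma$ be the sum of the terms $c_vx^iy^j$ for which $(v,\nu(v))$ lies on the face over $\Gamma$.

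Assume that each $F^\Gamma$, as well as its truncations to the sides of $\Gamma$, has no singular zeros in $(\mathbb C\setminus0)^2$. This holds for generic $c_v$.

*Then, for small $t>0$, the real part of the projective curve $F_t=0$ is non-singular and is obtained by gluing the charts of the polynomials $F^\Gamma$.*

Here the chart of $F^\Gamma$ consists of four copies of $\Gamma$, whose interiors are identified with the quadrants of $\mathbb T$, together with the closure of $\{F^\Gamma=0\}$. The number of points in which this closure meets a copy of a side is at most the lattice length of that side.

Denote by $o(\Gamma)$ the number of compact components of $\{F^\Gamma=0\}$ in $\mathbb T$, and by $\operatorname{per}\Gamma$ the lattice perimeter of $\Gamma$. An oval of the glued curve either lies inside a copy of a cell or meets a copy of a side. Hence
$$p+n\le\sum_\Gamma\bigl(o(\Gamma)+4\operatorname{per}\Gamma\bigr). \tag{3-2}$$
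The genus of the curve $F^\Gamma=0$ is the number of interior lattice points of $\Gamma$. So Harnack's inequality and Pick's formula give
$$o(\Gamma)\le\operatorname{area}\Gamma+\tfrac12,\qquad\operatorname{per}\Gamma\le6\operatorname{area}\Gamma. \tag{3-3}$$

We also need the estimate
$$\pi(\pm F_t)\ge\sum_\Gamma\pi(\pm F^\Gamma)\qquad\text{for small }t>0. \tag{3-4}$$
To see it, let the face over $\Gamma$ be the graph of $\lambda_0+\lambda_1i+\lambda_2j$. Then $t^{-\lambda_0}F_t(t^{-\lambda_1}x,t^{-\lambda_2}y)$ tends to $F^\Gamma$ as $t\to0$. So the pits of $\pm F^\Gamma$ become pits of $\pm F_t$ after rescaling. Distinct cells have distinct pairs $(\lambda_1,\lambda_2)$, so their rescaled pits are disjoint for small $t$.

### 3.4. The glued curves

Fix integers $0\le m'\le m\le\mu$ and a sign $\delta$. We assemble the coefficients $c_v$ from three parts.

1. On the trapezoids $\Delta_r$ with $r<m$, take the polynomials of Lemma 3.2.1, with $\delta_r=1$ for $r<m'$ and $\delta_r=-1$ for $r\ge m'$.
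2. Put $h=k-2m-3\ge3$, and let $\Delta'$ be the triangle with vertices $(0,4m+4)$, $(2h,4m+4)$, $(0,2k-2)$. On $\Delta'$ take $y^{4m+4}G$, where $G$ defines a Petrovskii curve of degree $2h$.
3. At the three vertices of $\Delta$ take the coefficient $\delta$.

By (c), these three parts are disjoint. Let $V$ be the set of all their lattice points.

On the trapezoids put $\nu=\sum_{0<r<m}\max(0,\ell_r)$. By (3-1), this function coincides on each $\Delta_r$ with an affine function, and strictly exceeds that function on the rest of the chain. On $\Delta'$ put $\nu=\Lambda\,(j-4m-3)$, where $\Lambda$ is a large integer. Note that $j-4m-3$ is at least $1$ on $\Delta'$ and at most $-1$ on the chain. At the vertices of $\Delta$ give $\nu$ still larger values. Then $\Delta_0,\dots,\Delta_{m-1}$ and $\Delta'$ are cells.

Finally, perturb all the $c_v$ slightly, so that they become non-zero and generic. This preserves the pits, and it preserves the isotopy type of the curve $G=0$.

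**3.4.1. Lemma.** *Put $\tau=k-2m$ and $\tau'=k-2m'$. If $\delta=1$, then for small $t$ the curve $F_t=0$ has*
$$\begin{aligned}
p&=\tfrac74(k^2-\tau'^2)+\tfrac14(\tau'^2-\tau^2)+\tfrac32\tau^2+O(k),\\
n&=\tfrac14(k^2-\tau'^2)+\tfrac74(\tau'^2-\tau^2)+O(k).
\end{aligned} \tag{3-5}$$
*If $\delta=-1$, the same holds with $p$ and $n$ interchanged.*

*Proof.* The only monomials of degree $2k$ in $F_t$ are $x^{2k}$ and $y^{2k}$, and both have coefficients of sign $\delta$. So the half $\{\delta F_t\ge0\}$ contains the line at infinity, and it is the non-orientable one. Since every pit contains a component of the corresponding half,
$$p\ge\pi(\delta F_t),\qquad n\ge\pi(-\delta F_t). \tag{3-6}$$

All but at most $6h$ ovals of the curve $G=0$ lie in $\mathbb T$, so $\pi(G)\ge P_h-6h$. By (3-4) and Lemma 3.2.1,
$$\begin{aligned}
\pi(F_t)&\ge7\sum_{r<m'}N_r+\sum_{m'\le r<m}N_r+P_h-O(k),\\
\pi(-F_t)&\ge\sum_{r<m'}N_r+7\sum_{m'\le r<m}N_r-O(k).
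\end{aligned} \tag{3-7}$$
By (a),
$$\sum_{r<m}N_r=\tfrac14(k^2-\tau^2)+O(k),$$
and similarly for $m'$. Also $P_h=\frac32\tau^2+O(k)$. This gives the lower bounds in (3-5).

The trapezoids have total area $2(k^2-\tau^2)+O(k)$, and $\Delta'$ has area $2\tau^2+O(k)$. So the other cells have total area $O(k)$, and by (3-3) they contribute $O(k)$ to the sum (3-2). A trapezoid contributes at most $8N_r+49$, and $\Delta'$ contributes at most $P_h+24h$. Therefore
$$p+n\le8\sum_{r<m}N_r+P_h+O(k).$$
Up to $O(k)$, this is the sum of the two lower bounds in (3-7). So both of those bounds are exact up to $O(k)$. ∎

### 3.5. Proofs of Proposition 3.1.1 and Theorem 1.3.3

*Proof of Proposition 3.1.1.* The points of norm $k^2$ with non-negative coordinates form the broken line with vertices
$$k^2\bigl(\tfrac32,0\bigr),\quad k^2\bigl(\tfrac74,\tfrac14\bigr),\quad k^2\bigl(\tfrac14,\tfrac74\bigr),\quad k^2\bigl(0,\tfrac32\bigr).$$
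Every point of $[0,k^2]$ lies within $O(k)$ of one of the numbers $(k-2m)^2$, $0\le m\le\mu$.

For $\delta=1$ and $m'=m$, formula (3-5) reads
$$(p,n)=k^2\bigl(\tfrac74,\tfrac14\bigr)-\tau^2\bigl(\tfrac14,\tfrac14\bigr)+O(k).$$
These pairs approximate the first segment within $O(k)$. The same choice with $\delta=-1$ approximates the third segment. For $\delta=1$ and $m=\mu$ we have $\tau\le7$, so
$$(p,n)=k^2\bigl(\tfrac74,\tfrac14\bigr)+\tau'^2\bigl(-\tfrac32,\tfrac32\bigr)+O(k).$$
These pairs approximate the middle segment. ∎

*Proof of Theorem 1.3.3.* Take $m'=m=\mu$. By (3-4), Lemma 3.2.1 and (a),
$$\pi(F_t)\ge\sum_{r<\mu}\bigl(7(k-6-2r)-5\bigr).$$
The sum equals $\frac74(k-6)^2+(k-6)$ for even $k$, and $\frac74(k-6)^2+(k-6)-\frac{11}4$ for odd $k$. In both cases it is at least $\frac74(k-6)^2$, since $k\ge8$. Now apply (3-6) with $\delta=1$ and with $\delta=-1$. ∎

## §4. Curves with prescribed numbers of ovals

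### 4.1. Two small perturbations

Proposition 3.1.1 gives no exact control over either number, and this matters most when one of them is small. For small $n$ we can start from a Petrovskii curve. For small $p$ we use the following modification of it.

**4.1.1. Lemma.** *For every $k\ge1$ there is a curve of degree $2k+2$ with $p=1$ and $P_k-k\le n\le P_k$.*

*Proof.* Let a form $F$ define a Petrovskii curve of degree $2k$, so that $D=\{F\le0\}$ is a union of $P_k$ disjoint discs. Let a linear form $l$ define a line $L$ transversal to the curve. Consider
$$H=F\,l^2-\theta R,$$
where $\theta>0$ is small and $R$ is a form of degree $2k+2$, chosen as follows.

If $L$ misses $D$, take $R$ positive on $L$. Otherwise $L\setminus D$ consists of at most $k$ intervals. Regard them as the edges of a graph whose vertices are the discs. Since $L$ is not contractible in $\mathbb{RP}^2$, this graph contains a simple cycle that is not contractible. Inside each interval that is not an edge of this cycle, choose a smaller interval. Let $R|_L$ be negative inside these smaller intervals, have simple zeros at their ends, and be positive elsewhere. This requires at most $2k$ zeros, so such a form exists.

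Away from $L$, the set $\{H\le0\}$ is a small perturbation of $D$. Near $L$ there are three local pictures.

- Where $F<0$, we have $R>0$, and thus $H<0$.
- Where $F>0$, the set is given by $l^2\le\theta R/F$. This is a thin band along $L\cap\{R\ge0\}$, which ends smoothly at the zeros of $R|_L$.
- Near a point where $F=0$, the set is given by $uv^2\le\theta$ in the coordinates $u=F/R$, $v=l$. So the band is attached to the disc there.

Thus the real zeros of $H$ are non-singular, and $\{H\le0\}$ is isotopic to a regular neighborhood of $D\cup(L\cap\{R\ge0\})$. This neighborhood consists of one Möbius band and between $P_k-k$ and $P_k$ discs. Its complement is connected, so $p=1$. ∎

The second lemma is the classical perturbation of a double conic.

**4.1.2. Lemma.** *Suppose that a curve of degree $2k$ has the pair $(p,n)$, and let $1\le i\le2k+4$. Then $(p+i,n)$ is realized in degree $2k+4$. If $p\ge1$, then so is $(p,n+i)$.*

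*Proof.* Choose affine coordinates in which the unit disc is disjoint from the curve. Let $F$ be an equation of the curve that is positive on this disc. For small $\theta>0$, homogenize the polynomial
$$F\cdot(x^2+y^2-1)^2-\theta\operatorname{Re}\bigl(x+\sqrt{-1}\,y\bigr)^i$$
to degree $2k+4$. Its real zero set consists of a small perturbation of the old curve and of $i$ new empty ovals. The new ovals lie along the $i$ arcs of the unit circle on which $\operatorname{Re}(x+\sqrt{-1}\,y)^i\ge0$.

The new ovals are even if the disc lies in the non-orientable half, and odd if it lies in the orientable half. The first half is always non-empty, and the second is non-empty if $p\ge1$. ∎

### 4.2. Proof of Theorem 1.3.1

The lower bound was noted in 1.2. Put $\kappa=\|(p,n)\|^{1/2}$. By Lemma 4.1.2, every pair with $p\ge1$ is realized in some degree, so we may assume that $\kappa$ is large.

We first find a curve of degree $2\kappa+O(1)$ whose pair $(p',n')$ satisfies
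$$0\le p-p'=O(\kappa),\qquad0\le n-n'=O(\kappa). \tag{4-1}$$
Let $c$ be the constant of Proposition 3.1.1.

*Case 1: $p\ge c\kappa$ and $n\ge c\kappa$.* The point $w=(p-c\kappa,\,n-c\kappa)$ has non-negative coordinates, and $\kappa^2-c\kappa\le\|w\|\le\kappa^2$. Put
$$k=\bigl\lfloor\|w\|^{1/2}\bigr\rfloor,\qquad v=\frac{k^2}{\|w\|}\,w.$$
Then $k\le\kappa$ and $k=\kappa+O(1)$. Both coordinates of $w-v$ are non-negative and are $O(\kappa)$. The curve given by Proposition 3.1.1 for $v$ satisfies (4-1), because $ck\le c\kappa$.

*Case 2: $n<c\kappa$.* Here $p=\frac32\kappa^2+O(\kappa)$. Take the largest $k$ with $P_k\le p$. Then $k=\kappa+O(1)$ and $p-P_k<3k$. A Petrovskii curve of degree $2k$ satisfies (4-1).

*Case 3: $p<c\kappa$.* Here $n=\frac32\kappa^2+O(\kappa)$. Take the largest $k$ with $P_k\le n$. Again $k=\kappa+O(1)$. Since $p\ge1$, the curve of Lemma 4.1.1 satisfies (4-1).

Now apply Lemma 4.1.2 repeatedly, adding first the missing even ovals and then the missing odd ones. Each application raises the degree by $4$ and can add any number of ovals not exceeding $\kappa$. By (4-1), a bounded number of applications suffices. The resulting curve has exactly $p$ even and $n$ odd ovals, and its degree is $2\kappa+O(1)$. ∎

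*Remark.* The real double plane lying over the orientable half of a curve has $b_0=p$ and $b_1=2n$. So Theorem 1.3.1 also gives, up to an additive constant, the least degree of the branch curve of such a double plane with prescribed Betti numbers.
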